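\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lev}{\operatorname{lev}}

\title{Low Moments of the Irreducible Characters\\ of the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $L^q$ norms of the irreducible characters of $\Sym_n$ for $0<q<2$. For every such $q$ we find the best possible upper bound in terms of the level $k$ of the character, up to a constant factor. This answers a problem of Lifshitz and Marmor in the range $1\le q<2$. There is a phase transition at $q_c=-2\log\log2/\log2=1.0575\ldots$. The largest $q$-th moment has order $k^{-\delta}(\log k)^{-3/2}$ below $q_c$, order $k^{-\delta}(\log k)^{-1/2}$ at $q_c$, and order $k^{2^{q/2}-1-q/2}$ above $q_c$. Here $\delta=0.0860\ldots$ is the Erd\H{o}s--Ford--Tenenbaum constant. Hook characters attain these bounds, and a diagram that attains them must differ in boundedly many cells from a hook, a two-row shape or a two-column shape. The proof combines Gaussian specializations of Schur functions, vertex operators and ballot estimates for random walks.
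\end{abstract}

\section{Introduction}

Let $\sigma$ be a uniformly distributed element of the symmetric group $\Sym_n$. For a partition $\lambda$ of $n$, let $\chi^\lambda$ be the corresponding irreducible character, and consider
\[
\|\chi^\lambda\|_q^q=\E|\chi^\lambda(\sigma)|^q,\qquad q>0.
\]
By orthogonality, $\|\chi^\lambda\|_2=1$ for every $\lambda$. The other norms depend on the shape, and a standard parameter in which to measure them is the \emph{level}
\[
\lev(\lambda)=n-\max(\lambda_1,\lambda_1'),
\]
where $\lambda'$ is the conjugate partition. The trivial and sign characters are the ones of level zero.

Lifshitz and Marmor \cite[Problem 1.12]{LM} ask for the best possible estimate on $\|\chi^\lambda\|_q$ for $q\ge1$. Their hypercontractive method is aimed at exponents above $2$. For $q<2$ one has the trivial bound $\|\chi^\lambda\|_q\le1$, and we know of no published bound that holds for all characters and tends to zero with the level. The purpose of this paper is to find the optimal such bound for every $q<2$. We begin with the case $q=1$. Put
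\[
\delta=1-\frac{1+\log\log2}{\log2}=0.08607\ldots.
\]

\begin{theorem}\label{th:L1}
Uniformly for $1\le k\le n/3$,
\[
\max_{\lambda\vdash n,\ \lev(\lambda)\ge k}\|\chi^\lambda\|_1\asymp\frac{1}{k^{\delta}(\log 2k)^{3/2}}.
\]
\end{theorem}

This is a special case of Theorems \ref{th:upper} and \ref{th:lower} below.

\subsection{The three phases of the low moments}

The concave function $\gamma(t)=1+t-2^t$ vanishes at $0$ and $1$. Its maximum is $\delta$, attained at $\alpha=-\log\log2/\log2=0.5287\ldots$. Let $q_c=2\alpha$, and for $k\ge1$ define
\[
\Psi_q(k)=\begin{cases}
k^{-\delta}(\log 2k)^{-3/2},&0<q<q_c,\\
k^{-\delta}(\log 2k)^{-1/2},&q=q_c,\\
k^{-\gamma(q/2)},&q_c<q<2.
\end{cases}
\]
We need one more parameter. From the diagram of $\lambda$ we may delete the first two rows, or the first two columns, or the first row and the first column. Let $m(\lambda)$ be the least number of cells left by these three operations. Note that $m(\lambda)\le\lev(\lambda)$.

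\begin{theorem}[Upper bound]\label{th:upper}
For each $0<q<2$ there are constants $C,c>0$ such that, for every $n$ and every $\lambda\vdash n$ of level $k\ge1$,
\[
\E|\chi^\lambda(\sigma)|^q\le C\,\Psi_q(k)\,(1+m(\lambda))^{-c}.
\]
\end{theorem}
\begin{proof}
See Sections \ref{sec:second}--\ref{sec:upper}.
\end{proof}

\begin{theorem}[Sharpness]\label{th:lower}
For each $0<q<2$ there is a constant $c>0$ such that, for $1\le k\le n/3$, the hook $\lambda=(n-k,1^k)$, which has level $k$, satisfies
\[
\E|\chi^{\lambda}(\sigma)|^q\ge c\,\Psi_q(k).
\]
\end{theorem}
\begin{proof}
See Section \ref{sec:lower}.
\end{proof}

In particular, the order $\Psi_q(k)$ is attained only when $m(\lambda)$ is bounded. We also obtain a criterion for the norms to tend to zero.

\begin{corollary}
Fix $0<q<2$. Along any sequence of partitions, $\|\chi^\lambda\|_q\to0$ if and only if $\lev(\lambda)\to\infty$.
\end{corollary}
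\begin{proof}
One direction is Theorem \ref{th:upper}. For the other, let $\mathrm{fix}$ be the character that counts fixed points. If $\lev(\lambda)=k$, then $\chi^\lambda$ or $\chi^{\lambda'}$ is a constituent of $\mathrm{fix}^k$. Hence $\|\chi^\lambda\|_4^4\le\E\,\mathrm{fix}(\sigma)^{4k}=O_k(1)$. Since $\|\chi^\lambda\|_2=1$, H\"older's inequality bounds $\|\chi^\lambda\|_q$ from below in terms of $k$ and $q$.
\end{proof}

\subsection{Invariant sets and holomorphic chaos}

The constant $\delta$ comes from the multiplication table problem, where the order of magnitude was found by Ford \cite{Ford}. Pemantle, Peres and Rivin \cite{PPR} found the same exponent for invariant sets of random permutations. Eberhard, Ford and Green \cite{EFG} proved that $\sigma$ has an invariant set of size $k\le n/2$ with probability of order $k^{-\delta}(\log 2k)^{-3/2}$, and Green and Sawhney \cite{GS} refined this in the limit $n\to\infty$. These are the closest earlier results. They concern the support of one particular family of permutation characters.

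For irreducible characters, Miller \cite{Miller} showed that $\chi^\lambda(\sigma)=0$ with high probability when $\lambda$ is also chosen uniformly at random. Ellis, Filmus and Friedgut \cite{EFF} gave a crude lower bound for $L^1$ norms. Information about supports does not by itself give Theorem \ref{th:upper}. A support of density $k^{-\delta}$ leads through H\"older's inequality to the exponent $(1-q/2)\delta$, which is too small for every $0<q<2$.

Our main input is a bound for the second moment of $\chi^\lambda$ when each cycle of length at most $k$ is given a weight $\theta<1$. Najnudel, Paquette and Simm \cite[Section 3]{NPS} identify sums with such Ewens weights with second moments of coefficients of the holomorphic multiplicative chaos, and they estimate these through Parseval's identity. We apply that correspondence to Schur functions. A long row or column of $\lambda$ then acts as a shift of the Gaussian variables. We show that two such shifts save a factor $k^{2\theta-2}$, whatever the rest of the diagram may be.

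The passage from second moments to low moments uses a random walk with a barrier. This idea is taken from Harper's work on random multiplicative functions \cite{Harper}; see also \cite{SZ}. From \cite{Ford,EFG} we take the bound on the number of subset sums, and the use of long cycles to replace one coefficient by an average of coefficients. The logarithmic exponents $3/2$, $1/2$ and $0$ arise as they do for subcritical branching processes in random environment \cite{GKV}.

\subsection{Discussion}

Our bounds are optimal as functions of the level, in the range $k\le n/3$. They do not give the order of the norm of each individual character, and they say nothing about $q>2$.

\begin{question}
What is the order of $\|\chi^\lambda\|_q$ when $\lambda$ has three or more long rows or columns?
\end{question}

\begin{question}
Is there an analogue of Theorem \ref{th:upper} for finite classical groups of large rank, with the Steinberg character in the role of the sign character?
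\end{question}

\subsection{Organization}

Section \ref{sec:gauss} introduces the weighted norms and their Gaussian form. Section \ref{sec:second} bounds these norms for Schur functions, which proves Theorem \ref{th:upper} when $m(\lambda)$ is large. Section \ref{sec:products} treats the coefficients of random products of binomials. We complete the proof of Theorem \ref{th:upper} in Section \ref{sec:upper} and prove Theorem \ref{th:lower} in Section \ref{sec:lower}. The appendix contains a random walk estimate.

\section{Cycle weights and Gaussian specializations}\label{sec:gauss}

In this section we fix notation and prove the Gaussian inequality on which the second moment bounds rest.

It is enough to treat $1\le q<2$. Indeed, the characters take integer values, so $|\chi^\lambda|^q\le|\chi^\lambda|$ when $q<1$. This gives the upper bound for such $q$. The lower bound follows by H\"older's inequality from the lower bound at $1$ and the upper bound at $1.05<q_c$.

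We therefore fix $1\le q<2$, allow all implied constants to depend on $q$, and put
\[
\tau=q/2,\qquad \beta=\max(\tau,\alpha),\qquad \theta=2^{\tau-1},\qquad x_0=1-\theta\in(0,0.293).
\]
Then $\Psi_q(k)=k^{-\gamma(\beta)}(\log2k)^{-a}$, where $a=3/2$, $1/2$ or $0$ according as $\tau<\alpha$, $\tau=\alpha$ or $\tau>\alpha$. We will use the identities
\begin{equation}\label{eq:ident}
\theta^\tau(2^\tau)^{1-\tau}=1,\qquad -2x_0\tau+(2^\tau-1)(1-\tau)=-\gamma(\tau),
\end{equation}
and the inequalities
\begin{equation}\label{eq:num}
\gamma(\beta)-\gamma(\tau)\le x_0/100,\qquad \gamma(\beta)\le0.39(1-\tau),\qquad x_0\le1-\tau.
\end{equation}
The first is trivial if $\tau\ge\alpha$. Otherwise its left side is at most $\delta-\gamma(1/2)<0.0003$, while $x_0>0.27$. The second follows from concavity and $\gamma'(1)=1-2\log2$, and the third from $1-2^{-t}\le t$.

\subsection{Cycle statistics}

We identify a permutation with its cycle type. A partition $\rho\vdash n$ with $m_j$ parts equal to $j$ occurs with probability $1/z_\rho$, where $z_\rho=\prod_j j^{m_j}m_j!$. Write $r_Y$ for the number of parts of size at most $Y$, and $T_Y$ for their sum.

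We write $\E^*$ for expectation in the \emph{Poisson model}, where the multiplicities of the parts $j=1,2,\ldots$ are independent Poisson variables $X_j$ of mean $1/j$. In this model the parts of size at most $Y$ form a given partition $\rho$ with probability $\asymp1/(Yz_\rho)$.

The next bound is the permutation form of an inequality of Hall \cite{Hall} for multiplicative functions.

\begin{lemma}\label{lem:hall}
Let $0\le w_j\le4$, and put $A_w(l)=\sum_{\rho\vdash l}z_\rho^{-1}\prod_iw_{\rho_i}$. Then for $l\ge1$,
\[
A_w(l)\le\frac4l\exp\Bigl(\sum_{j\le l}\frac{w_j}j\Bigr).
\]
\end{lemma}
\begin{proof}
The generating function of $A_w$ is $\exp(\sum_j w_jz^j/j)$. Differentiating it gives $lA_w(l)=\sum_{j\le l}w_jA_w(l-j)$. Moreover $\sum_{i<l}A_w(i)\le\exp(\sum_{j\le l}w_j/j)$.
\end{proof}

\subsection{Weighted norms of symmetric functions}

We regard a symmetric function as a function of the power sums $p_1,p_2,\ldots$, and refer to \cite[Chapter I]{Mac} for standard facts. Let $\partial_j=j\,\partial/\partial p_j$ and $\partial_\rho=\prod_i\partial_{\rho_i}$. The Schur function $s_\lambda$ satisfies $\partial_\rho s_\lambda(0)=\chi^\lambda(\rho)$ if $|\rho|=|\lambda|$, and $\partial_\rho s_\lambda(0)=0$ otherwise. For $0<x<1$ define
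\[
\|f\|_{x,Y}^2=\sum_\rho(1-x)^{r_Y(\rho)}\frac{|\partial_\rho f(0)|^2}{z_\rho}.
\]
Thus
\[
\|s_\lambda\|_{x,Y}^2=\|s_{\lambda'}\|_{x,Y}^2=\E\bigl[\chi^\lambda(\sigma)^2(1-x)^{r_Y(\sigma)}\bigr]\le1.
\]
Put $w_j=1-x$ for $j\le Y$ and $w_j=1$ for $j>Y$. Let $\mathcal N_j$ be independent standard complex Gaussians. Monomials in these variables are orthogonal, and $\E|\mathcal N_j|^{2m}=m!$. So for an entire function $f$ of finitely many variables,
\begin{equation}\label{eq:gauss}
\|f\|_{x,Y}^2=\E\bigl|f\bigl((\sqrt{jw_j}\,\mathcal N_j)_j\bigr)\bigr|^2.
\end{equation}
This is the correspondence of \cite[Section 3]{NPS}.

We will add rows to a diagram by Bernstein's formula \cite[I.5, Example 29]{Mac}:
\begin{equation}\label{eq:bern}
\sum_{l\in\mathbb Z}s_{(l,\mu)}z^l=\exp\Bigl(\sum_{j\ge1}\frac{z^jp_j}j\Bigr)\,s_\mu\bigl((p_j-z^{-j})_j\bigr).
\end{equation}
Here $s_{(l,\mu)}$ is defined by the Jacobi--Trudi determinant for every integer $l$. The following lemma bounds operators of this form for an arbitrary input.

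\begin{lemma}\label{lem:vertex}
Let $1\le Y\le J$ and $0<x'<x<1$, and put $\kappa=x^2/(x-x')$. Let $\varphi_1,\ldots,\varphi_J$ be continuous functions on a compact space with a finite measure $\mathfrak m$. For a polynomial $f$ in $p_1,\ldots,p_J$ define
\[
V_zf=\exp\Bigl(\sum_{j\le J}\frac{\varphi_j(z)p_j}j\Bigr)f\bigl((p_j-\overline{\varphi_j(z)})_j\bigr).
\]
Then
\[
\int\exp\Bigl(-\sum_{j\le J}\frac{w_j|\varphi_j(z)|^2}j\Bigr)\|V_zf\|_{x,Y}^2\,d\mathfrak m(z)\le\Lambda\,\|f\|_{x',Y}^2,
\]
where $\Lambda$ is the norm on $L^2(\mathfrak m)$ of the integral operator with kernel
\[
K(z,z')=\exp\Bigl(\kappa\sum_{j\le Y}\frac{\overline{\varphi_j(z)}\varphi_j(z')}j\Bigr).
\]
\end{lemma}
\begin{proof}
Use \eqref{eq:gauss}, and apply $\E[e^{2\Re(b\mathcal N)}g(\mathcal N)]=e^{|b|^2}\E g(\mathcal N+\bar b)$ in each coordinate. The integrand becomes
\[
\E\bigl|f\bigl((\sqrt{jw_j}\,\mathcal N_j-(1-w_j)\overline{\varphi_j(z)})_j\bigr)\bigr|^2.
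\]
Condition on the $\mathcal N_j$. Set $h(y_1,\ldots,y_Y)=f((\sqrt{jw_j}\,\mathcal N_j+y_j)_j)$, with $y_j=0$ for $j>Y$. We view $h$ in the Fock space of entire functions with squared norm $\E|h((\sqrt{j(x-x')}\,\mathcal N_j')_j)|^2$, where $\mathcal N'$ is an independent copy of $\mathcal N$. The reproducing kernel of this space is $\exp(\sum_jy_j\overline{y_j'}/(j(x-x')))$.

Let $R$ send $h$ to the function $z\mapsto h((-x\overline{\varphi_j(z)})_j)$ in $L^2(\mathfrak m)$. Then $RR^*$ has kernel $K$, so $\|Rh\|^2\le\Lambda\|h\|^2$. Now average over the $\mathcal N_j$. For $j\le Y$ the two variances add up to $j(1-x')$, so the mean of $\|h\|^2$ is $\|f\|_{x',Y}^2$.
\end{proof}

To estimate the kernels we use the standard bound
\begin{equation}\label{eq:cos}
\exp\Bigl(\sum_{j\le Y}\frac{\cos jt}j\Bigr)\asymp\frac1{D(e^{it})},\qquad D(e^{it}):=\max(|t|,1/Y),\quad|t|\le\pi.
\end{equation}
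Integrals over circles and tori are taken against Haar probability measure.

\section{Weighted second moments of characters}\label{sec:second}

We now apply Lemma \ref{lem:vertex} twice, first to one row and then to two rows or to a row and a column. Let $d(\lambda)$ be the side of the Durfee square of $\lambda$.

\subsection{Removing one row or column}

\begin{lemma}\label{lem:durfee}
If $\lev(\lambda)\le Y$, then $\|s_\lambda\|_{x,Y}^2\le(1-x)^{d(\lambda)-1}$.
\end{lemma}
\begin{proof}
We may assume that $\lambda$ is nonempty and $\lambda_1\ge\lambda_1'$. Giambelli's formula writes $s_\lambda$ as a signed sum of products of $d(\lambda)$ hook Schur functions of positive degree. In each product one factor has degree at least $\lambda_1$, so the others have degree at most $Y$. Hence $\chi^\lambda(\rho)\neq0$ implies $r_Y(\rho)\ge d(\lambda)-1$.
\end{proof}

For $1\le i\le d(\lambda)$ put
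\[
\lambda^{(i)}=(\lambda_1+1,\ldots,\lambda_{i-1}+1,\lambda_{i+1},\lambda_{i+2},\ldots),
\]
and let $\mathcal D(\lambda)$ consist of all the $\lambda^{(i)}$ and $(\lambda')^{(i)}$. The diagram $\lambda^{(i)}$ contains $\lambda^{(1)}$, which is $\lambda$ without its first row. The level is monotone under inclusion of diagrams. So every $\mu\in\mathcal D(\lambda)$ satisfies
\begin{equation}\label{eq:desc}
\lev(\lambda)\le|\mu|<|\lambda|,\qquad\lev(\mu)\ge m(\lambda),\qquad d(\mu)\le d(\lambda).
\end{equation}

\begin{lemma}\label{lem:one}
Let $\lambda\vdash n\ge1$ and $0<x\le0.293$. Then, with an absolute implied constant,
\[
\|s_\lambda\|_{x,Y}^2\ll d(\lambda)^2\min(n,Y)^{-x}\max_{\mu\in\mathcal D(\lambda)}\|s_\mu\|_{0.7x,Y}^2.
\]
\end{lemma}
\begin{proof}
Replacing $Y$ by $\min(n,Y)$ changes none of the norms, so assume $Y\le n$. Write $d=d(\lambda)$. Since $\sum_jjm_j=n$ for each partition of $n$,
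\[
n\|s_\lambda\|_{x,Y}^2=\sum_jw_j\|\partial_js_\lambda\|_{x,Y}^2.
\]
By the Murnaghan--Nakayama rule, $\partial_js_\lambda=\sum\pm s_\pi$. The partitions $\pi$ arise by lowering one element of the set $\{\lambda_i-i:i\ge1\}$ by $j$, to a value outside the set. This set contains exactly $d$ nonnegative integers and omits exactly $d$ negative integers. Each move starts at one of the former or ends at one of the latter. So there are at most $2d$ terms for each $j$, and
\[
n\|s_\lambda\|_{x,Y}^2\le2d\sum_\pi\|s_\pi\|_{x,Y}^2,
\]
where the sum now runs over the moves of all lengths.

If the move starts at $\lambda_i-i\ge0$, then $s_\pi=\pm s_{(l,\lambda^{(i)})}$, and different moves give different $l$. A move that ends at a negative integer becomes a move of the first kind after conjugation. Take $J=n$ and $\varphi_j(z)=z^j$ on the unit circle. By \eqref{eq:bern}, and because functions of different degrees are orthogonal,
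\[
\sum_\pi\|s_\pi\|_{x,Y}^2\le2d\max_{\mu\in\mathcal D(\lambda)}\int\|V_zs_\mu\|_{x,Y}^2\,dz.
\]
Apply Lemma \ref{lem:vertex} with $x'=0.7x$. Then $\kappa=x/0.3<0.98$. By \eqref{eq:cos} we have $|K(z,z')|\ll|z-z'|^{-\kappa}$, so $\Lambda\ll1$ by Schur's test. Finally $\exp(\sum_{j\le n}w_j/j)\ll nY^{-x}$.
\end{proof}

Three applications of this lemma handle the diagrams with $m(\lambda)$ large.

\begin{proposition}\label{prop:large}
If $\lev(\lambda)=k\ge1$ and $m(\lambda)>k^{3/4}$, then
\[
\E|\chi^\lambda(\sigma)|^q\ll\Psi_q(k)\,k^{-x_0/100}.
\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:one} with $Y=k$ and with $x=x_0$, $0.7x_0$ and $0.49x_0$ in turn. By \eqref{eq:desc}, the partitions to which it is applied have sizes at least $k$, $k$ and $k^{3/4}$. Since $1+0.7+0.49\cdot\frac34>2.06$, this and Lemma \ref{lem:durfee} give
\[
\|s_\lambda\|_{x_0,k}^2\ll\min\bigl(\theta^{d(\lambda)-1},\,d(\lambda)^6k^{-2.06x_0}\bigr)\ll k^{-2.05x_0}.
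\]
Lemma \ref{lem:hall} gives $\E\,2^{\tau r_k(\sigma)}\ll k^{2^\tau-1}$. By H\"older's inequality and \eqref{eq:ident},
\[
\E|\chi^\lambda(\sigma)|^q\le\|s_\lambda\|_{x_0,k}^{2\tau}\bigl(\E\,2^{\tau r_k(\sigma)}\bigr)^{1-\tau}\ll k^{-\gamma(\tau)-x_0/40}.
\]
The claim now follows from \eqref{eq:num}.
\end{proof}

\subsection{Removing two rows, or a row and a column}\label{sec:two}

Suppose that $\nu\vdash m$ is obtained from $\lambda\vdash n$ by deleting the first two rows, or by deleting the first row and the first column. Put $\eps=1$ in the first case and $\eps=-1$ in the second. Let $s=n-\lambda_1-m$. By \eqref{eq:bern} and its conjugate,
\[
s_{\lambda^{(1)}}=\eps^s[z^s]\exp\Bigl(\eps\sum_j\frac{z^jp_j}j\Bigr)s_\nu\bigl((p_j-\eps z^{-j})_j\bigr).
\]
Apply \eqref{eq:bern} once more, with its variable set to $1$. This shows that $s_\lambda$ is the degree $n$ part of
\[
\eps^s[z^s]\,(1-z)^\eps\exp\Bigl(\sum_j\frac{(1+\eps z^j)p_j}j\Bigr)s_\nu\bigl((p_j-1-\eps z^{-j})_j\bigr).
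\]
Now let $Y\ge\max(m,1)$, and define $V_z$ with $J=Y$ and $\varphi_j(z)=1+\eps z^j$. For a partition $\rho$ with parts at most $Y$, put
\[
U_\rho(z)=(\partial_\rho V_zs_\nu)(0),\qquad u_\rho(z)=(1-z)^\eps U_\rho(z).
\]
The function $s_\nu$ does not involve $p_j$ for $j>Y$. So if $\rho$ lists the cycles of $\sigma$ of length at most $Y$, then
\begin{equation}\label{eq:char}
\chi^\lambda(\sigma)=\eps^s[z^s]\,u_\rho(z)\prod_{c>Y}(1+\eps z^c),
\end{equation}
where $c$ runs over the lengths of the remaining cycles.

Here $U_\rho$ is a Laurent polynomial with exponents in $[-m,|\rho|]$. If $\eps=-1$, then $U_\rho(1)=\partial_\rho s_\nu(0)$, which vanishes unless $|\rho|=m$. Hence, whenever $|\rho|\ne m$, the function $u_\rho$ is a Laurent polynomial with exponents in $[-m,|\rho|+1]$. This interval contains at most $W_\rho Y$ integers, where $W_\rho=3+|\rho|/Y$. If $\eps=1$, then also $u_\rho(1)=0$.

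We write $\|u\|_{\ell^q}$ for the $\ell^q$ norm of the coefficients of a Laurent polynomial $u$.

\begin{lemma}\label{lem:two}
Let $\rho$ consist of the parts of size at most $Y$ in the Poisson model. Then
\[
\E^*\Bigl[\theta^{r_Y}\,\frac{\|u_\rho\|_{\ell^2}^2}{W_\rho^2\,Y};\ |\rho|\neq m\Bigr]\ll Y^{-2x_0}(1+m)^{-x_0/20}.
\]
\end{lemma}
\begin{proof}
We first show that, for $|\rho|\neq m$,
\[
\|u_\rho\|_{\ell^2}^2\ll W_\rho^2\int D(z)^{2\eps}|U_\rho(z)|^2\,dz.
\]
For $\eps=1$ this follows from Parseval's identity. For $\eps=-1$, note that $|u_\rho|^2\le W_\rho Y\|u_\rho\|_{\ell^2}^2$ on the circle. So the arc $|t|\le1/(W_\rho Y)$ carries at most a fraction $1/\pi$ of $\int|u_\rho|^2$. Off this arc, $|1-z|\gg D(z)/W_\rho$.

It follows that the expectation in the lemma is
\begin{equation}\label{eq:twoint}
\ll Y^{-2}\int D(z)^{2\eps}\|V_zs_\nu\|_{x_0,Y}^2\,dz.
\end{equation}
Since $s_\nu$ is homogeneous, replacing $\varphi_j$ by $\zeta^j\varphi_j$ with $|\zeta|=1$ multiplies each $U_\rho$ by a power of $\zeta$. We may therefore take $\varphi_j=z_1^j+\eps z_2^j$, with $z=z_2/z_1$, and integrate over both $z_1$ and $z_2$. By \eqref{eq:cos},
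\[
\exp\Bigl(\theta\sum_{j\le Y}\frac{|\varphi_j|^2}j\Bigr)\asymp Y^{2\theta}D(z)^{-2\eps\theta}.
\]
Apply Lemma \ref{lem:vertex} with $d\mathfrak m=D(z_2/z_1)^{2\eps x_0}dz_1dz_2$ and $x'=x_0/10$, so that $\kappa=10x_0/9$. It bounds \eqref{eq:twoint} by a constant times $Y^{-2x_0}\Lambda\|s_\nu\|_{x_0/10,Y}^2$.

We bound $\Lambda$ by the Hilbert--Schmidt norm. Writing $D_{ij}=D(z_i/z_j)$, we get
\[
\Lambda^2\ll\int(D_{12}D_{34})^{2\eps x_0}(D_{13}D_{24})^{-2\kappa}(D_{14}D_{23})^{-2\eps\kappa}\,dz_1dz_2dz_3dz_4.
\]
For either sign of $\eps$, the four factors with negative exponent are the edges of a cycle of length four, and the other two are bounded. Put $g(z)=|1-z|^{-2\kappa}$. Since $x_0\le\kappa$, Young's inequality gives $\Lambda^2\ll\|g*g\|_{L^2}^2\le\|g\|_{L^{4/3}}^4$. This is finite because $2\kappa<3/4$.

Finally, if $m\ge1$, Lemmas \ref{lem:durfee} and \ref{lem:one} give
\[
\|s_\nu\|_{x_0/10,Y}^2\ll\min\bigl((1-x_0/10)^{d(\nu)-1},\,d(\nu)^2m^{-x_0/10}\bigr)\ll m^{-x_0/20}.
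\]
If $m=0$, this norm equals $1$.
\end{proof}

\section{Random products of binomials}\label{sec:products}

The goal of this section is to estimate the coefficients of the product in \eqref{eq:char} in the Poisson model. They are governed by a random walk that counts parts in dyadic ranges.

\subsection{The random walk}

For $v\in\mathbb R^N$, and for $f:\mathbb N_0^N\to[0,\infty)$ of at most exponential growth, put
\[
\Z_v(f)=\sum_{\xi\in\mathbb N_0^N}f(\xi)\prod_{i=1}^N\frac{v_i^{\xi_i}}{\xi_i!}.
\]
For nonnegative vectors $v,v'$ let $\eta(v,v')=\sum_i(v_i-v_i')_+$. Monotonicity in $v$ and the binomial theorem give
\begin{equation}\label{eq:extra}
\Z_v(f)\le\sum_{h\ge0}\frac{\eta(v,v')^h}{h!}\max_{\mathbf e\in\mathbb N_0^N,\ |\mathbf e|=h}\Z_{v'}\bigl(f(\cdot+\mathbf e)\bigr),
\end{equation}
where $|\mathbf e|$ is the sum of the coordinates. In particular, if increasing one coordinate by one multiplies $f$ by at most $A$, then
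\begin{equation}\label{eq:crude}
\Z_v(f)\le e^{A\eta(v,v')}\Z_{v'}(f).
\end{equation}

For $0\le l\le N$ define the following functions of $\xi$:
\[
S_l=\xi_1+\cdots+\xi_l-l,\qquad M=\max_{0\le l\le N}S_l,\qquad\Phi=2^{S_N-(1-\tau)M},\qquad\Phi_l=2^{S_l-M}\Phi.
\]
Note that $\Phi\le\sum_l\Phi_l$. Increasing one coordinate by one multiplies $\Phi$ by at most $2$, and $\Phi_l$ by at most $4$. Let $v^\circ=(\log2,\ldots,\log2)$.

\begin{lemma}\label{lem:walk}
There is a constant $c_*<2$, depending only on $q$, with the following property. For each $N$ there are numbers $B_0,\ldots,B_N\ge0$ with $\sum_lB_l\ll\Psi_q(2^N)$ such that, for every nonnegative $v$,
\[
\Z_v(\Phi_l)\ll2^NB_l\,e^{c_*\eta(v,v^\circ)}.
\]
Moreover $\Z_{v^\circ}(\Phi)\gg2^N\Psi_q(2^N)$.
\end{lemma}
\begin{proof}
See Appendix \ref{sec:app}.
\end{proof}

\subsection{The $\ell^q$ norm of the coefficients}

Fix integers $Y\ge1$ and $N\ge0$, and put $Q=2^NY$. By the $i$-th \emph{block} we mean the set of integers in $(2^{i-1}Y,2^iY]$, for $1\le i\le N$. In the Poisson model let $\xi_i$ be the sum of the $X_j$ over this block. For real numbers $g_j$, the multinomial theorem gives
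\begin{equation}\label{eq:poisson}
\E^*\Bigl[f(\xi)\prod_{Y<j\le Q}g_j^{X_j}\Bigr]=e^{-H}\Z_v(f),\qquad v_i=\sum_{j\text{ in block }i}\frac{g_j}j,
\end{equation}
where $H=\sum_{Y<j\le Q}1/j$, so that $e^{-H}\asymp2^{-N}$. Let $C_i(t)$ be the sum of $\cos(jt)/j$ over the $i$-th block. Comparison with an integral and partial summation give, for $0<|t|\le\pi$,
\begin{equation}\label{eq:Ci}
0\le\log2-C_i(0)\ll2^{-i},\qquad|C_i(t)|\le\log2,\qquad|C_i(t)|\ll\frac1{2^iY|t|}.
\end{equation}

For $\eps=\pm1$ and a Laurent polynomial $u$, consider
\begin{equation}\label{eq:F}
F(z)=u(z)\prod_{Y<j\le Q}(1+\eps z^j)^{X_j}.
\end{equation}
Since $|1+\eps e^{ijt}|^2=2(1+\eps\cos jt)$, Parseval's identity and \eqref{eq:poisson} give
\begin{equation}\label{eq:parseval}
\E^*\bigl[2^{-S_N}\Phi\,\|F\|_{\ell^2}^2\bigr]\asymp\int|u(e^{it})|^2\,\Z_{v(t)}(\Phi)\,dt,\qquad v_i(t)=C_i(0)+\eps C_i(t).
\end{equation}

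\begin{proposition}\label{prop:product}
Suppose that the exponents of $u$ lie in an interval containing at most $WY$ integers, where $W\ge1$. If $\eps=1$, suppose also that $u(1)=0$. Then
\[
\frac1Q\,\E^*\|F\|_{\ell^q}^q\ll W^3\Bigl(\frac{\|u\|_{\ell^2}^2}Y\Bigr)^\tau\Psi_q(Q/Y).
\]
\end{proposition}
\begin{proof}
Let $\Sigma$ be the number of nonzero coefficients of $F$. Then $\|F\|_{\ell^q}^q\le\Sigma^{1-\tau}\|F\|_{\ell^2}^{2\tau}$. Since $(2^{M-S_N}\Phi)^{1-\tau}(2^{-S_N}\Phi)^\tau=1$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E^*\|F\|_{\ell^q}^q\le\E^*\bigl[2^{M-S_N}\Phi\,\Sigma\bigr]^{1-\tau}\;\E^*\bigl[2^{-S_N}\Phi\,\|F\|_{\ell^2}^2\bigr]^\tau.
\end{equation}

Consider the first factor. The product of $u$ and the binomials from the first $l$ blocks is supported in an interval of at most $WY+\sum_{i\le l}2^iY\xi_i$ integers. The support of $F$ is covered by $2^{\xi_{l+1}+\cdots+\xi_N}$ translates of this interval. Hence, for every $l$,
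\[
\Sigma\le Q\,2^{S_N-S_l}\Bigl(W+\sum_{i\le l}2^{i-l}\xi_i\Bigr).
\]
Choosing $l$ with $S_l=M$ shows that
\[
2^{M-S_N}\Phi\,\Sigma\le Q\sum_{l=0}^N\Phi_l\Bigl(W+\sum_{i\le l}2^{i-l}\xi_i\Bigr).
\]
Size biasing a Poisson variable increases it by one, so $\E^*[\xi_i\Phi_l]\le4\E^*\Phi_l$. Also $\E^*\Phi_l\ll B_l$, by \eqref{eq:poisson}, \eqref{eq:Ci} and Lemma \ref{lem:walk}. So the first expectation in \eqref{eq:holder} is $O(QW\Psi_q(2^N))$.

By \eqref{eq:parseval} and Lemma \ref{lem:walk}, the second expectation is
\[
\ll2^N\Psi_q(2^N)\int|u(e^{it})|^2e^{2\eta(t)}\,dt,\qquad\eta(t)=\sum_i(\eps C_i(t))_+.
\]
If $\eps=-1$, then $\eta(t)=O(1)$ by \eqref{eq:Ci}, because $C_i(t)\ge0$ whenever $2^iY|t|\le1$. If $\eps=1$, then \eqref{eq:Ci} gives $e^{2\eta(t)}\ll\max(1,(Y|t|)^{-2})$. In this case $u(1)=0$, so $|u(e^{it})|^2\le t^2(WY)^3\|u\|_{\ell^2}^2$, and we use this for $|t|\le1/Y$. In both cases the integral is $O(W^3\|u\|_{\ell^2}^2)$. Substituting into \eqref{eq:holder} completes the proof.
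\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

We now combine Lemma \ref{lem:two}, for the short cycles, with Proposition \ref{prop:product}, for the cycles of intermediate length.

\begin{proof}[Proof of Theorem \ref{th:upper}]
Since $\|\chi^\lambda\|_q\le1$, we may assume that $k$ is large. By Proposition \ref{prop:large} we may assume that $m:=m(\lambda)\le k^{3/4}$. By conjugation we may assume that $\lambda_1\ge\lambda_1'$.

Deleting two columns then leaves at least $\max(\lambda_1-2,n-2\lambda_1)\ge(n-4)/3>m$ cells. So $m$ is attained by one of the two operations of Section \ref{sec:two}, and we use the notation of that section. In particular $s=k-m$ and $\lambda_1\ge s$.

\medskip\noindent\emph{Step 1: choice of scales.}
Let $Y_0$ and $Y_1$ be the least powers of two that are at least $\max(m,1)$ and $k^{3/4}$ respectively. Let $\mathcal B$ be the event that $T_{Y_1}(\sigma)=m$ or $T_{Y_1}(\sigma)>k/2$. The first possibility has probability $O(1/Y_1)$, by Lemma \ref{lem:hall} with $w_j=\mathbf 1_{j>Y_1}$. The second has probability $O(Y_1^2/k^2)$, since $\E T_{Y_1}^2\le2Y_1^2$. By H\"older's inequality and \eqref{eq:num},
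\begin{equation}\label{eq:bad}
\E\bigl[|\chi^\lambda|^q;\mathcal B\bigr]\le\Pr(\mathcal B)^{1-\tau}\ll k^{-(1-\tau)/2}\ll\Psi_q(k)\,k^{-x_0/10}.
\end{equation}

Let $Y^*$ be the least power of two with $Y^*\ge Y_0$ and $T_{Y^*}\ne m$. Let $Q^*$ be the greatest power of two with $Q^*\le k$ and $T_{Q^*}\le k/2$. Outside $\mathcal B$ we have $Y^*\le Y_1\le Q^*$. So it remains to sum
\[
E(Y,Q)=\E\bigl[|\chi^\lambda|^q;\ Y^*=Y,\ Q^*=Q\bigr]
\]
over the powers of two with $Y_0\le Y\le Q\le k$.

\medskip\noindent\emph{Step 2: cycles longer than $Q$.}
Let $\rho$ and $\omega$ list the cycles of length at most $Y$ and at most $Q$ respectively. The event $Y^*=Y$ depends only on $\rho$, and it implies $|\rho|\ne m$. Let $F_\omega$ be the product \eqref{eq:F} formed from $u=u_\rho$ and the parts of $\omega$ that exceed $Y$. Its exponents lie in $[-m,|\omega|+1]$. Let $R$ be the number of cycles with length in $(Q,k]$.

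By \eqref{eq:char}, $\chi^\lambda(\sigma)$ is a signed sum of the numbers $[z^{s-|I|}]F_\omega$. Here $I$ runs over the sets of cycles longer than $Q$, and $|I|$ is their total length. A nonzero term has $|I|\le k$, so there are at most $2^R$ such terms. Therefore
\[
|\chi^\lambda(\sigma)|^q\le2^R\sum_I\bigl|[z^{s-|I|}]F_\omega\bigr|^q.
\]
If $Q^*=Q$, then $|\omega|\le k/2$, and either $Q>k/2$ or $|\omega|+2QR>k/2$. In both cases
\[
1\ll(Q/k)^7e^{|\omega|/Q}\,2^R.
\]

Take $w_j=0$ for $j\le Q$, $w_j=4$ for $Q<j\le k$, and $w_j=1$ for $j>k$. Multiply the last two displays, and sum over the cycle types of $I$ and of the other long cycles. This gives
\[
E(Y,Q)\ll\Bigl(\frac Qk\Bigr)^7\sum_{\substack{|\omega|\le k/2\\Y^*=Y}}\frac{e^{|\omega|/Q}}{z_\omega}\sum_b\bigl|[z^b]F_\omega\bigr|^qA_w(s-b)\,A_w(n-|\omega|-s+b).
\]
For $-m\le b\le|\omega|+1$, both arguments of $A_w$ are at least $s-k/2-1\ge1$. We have $A_w(l)=0$ for $1\le l\le Q$, and $A_w(l)\ll k^3/Q^4$ for $l>Q$ by Lemma \ref{lem:hall}. Passing to the Poisson model, we obtain
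\begin{equation}\label{eq:step2}
E(Y,Q)\ll\frac Qk\cdot\frac1Q\,\E^*\bigl[e^{T_Q/Q}\|F_\omega\|_{\ell^q}^q;\ Y^*=Y\bigr].
\end{equation}

\medskip\noindent\emph{Step 3: cycles of length in $(Y,Q]$.}
Condition on $\rho$. The factor $e^{(T_Q-T_Y)/Q}$ changes the intensity of the part $j\in(Y,Q]$ from $1/j$ to $e^{j/Q}/j$. The total increase is $O(1)$. One more binomial multiplies $\|F_\omega\|_{\ell^q}^q$ by at most $4$. So by \eqref{eq:crude}, with one coordinate for each $j$, we may drop this factor at the cost of a constant. Proposition \ref{prop:product} then gives
\begin{equation}\label{eq:step3}
E(Y,Q)\ll\frac Qk\,\Psi_q(Q/Y)\;\E^*\Bigl[e^{2T_Y/Y}\Bigl(\frac{\|u_\rho\|_{\ell^2}^2}{W_\rho^2\,Y}\Bigr)^\tau;\ Y^*=Y\Bigr].
\end{equation}
Here we have absorbed a power of $W_\rho$ into the exponential.

\medskip\noindent\emph{Step 4: cycles of length at most $Y$.}
If $Y^*=Y$, then there are no parts in $(Y_0,Y/2]$. By independence of the $X_j$,
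\[
\E^*\bigl[2^{\tau r_Y}e^{2T_Y/((1-\tau)Y)};\ Y^*=Y\bigr]\ll Y^{2^\tau-1}\,\frac{Y_0}Y.
\]
Combine this with Lemma \ref{lem:two}, using H\"older's inequality and \eqref{eq:ident}. The expectation in \eqref{eq:step3} is
\[
\ll Y^{-\gamma(\tau)}\,Y_0^{-\tau x_0/20}\,(Y_0/Y)^{1-\tau}\le Y^{-\gamma(\tau)-x_0/40}.
\]
Also $\Psi_q(Q/Y)\ll\Psi_q(k)(kY/Q)^{\gamma(\beta)}(\log(2kY/Q))^{3/2}$. By \eqref{eq:num},
\[
\sum_{Y,Q}E(Y,Q)\ll\Psi_q(k)\sum_{Y,Q}\Bigl(\frac Qk\Bigr)^{1-\gamma(\beta)}Y^{-0.015x_0}\Bigl(\log\frac{2kY}Q\Bigr)^{3/2}\ll\Psi_q(k)\,Y_0^{-x_0/100}.
\]
Together with \eqref{eq:bad}, this proves the theorem with $c=x_0/100$.
\end{proof}

\section{Sharpness of the upper bound}\label{sec:lower}

The hook characters are, up to sign, the secular coefficients of the standard representation:
\begin{equation}\label{eq:hook}
\chi^{(n-k,1^k)}(\sigma)=(-1)^k[z^k]\,\frac1{1-z}\prod_c(1-z^c),
\end{equation}
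where $c$ runs over the cycle lengths of $\sigma$. We bound their moments from below by comparing a weighted second moment with a weighted fourth moment. We use the following sieve bound from \cite[Lemma 2.2]{EFG}: a uniform permutation of more than $k$ points has no cycle of length at most $k$ with probability at least $1/(2k+2)$.

\begin{proof}[Proof of Theorem \ref{th:lower}]
If $\sigma$ has no cycle of length at most $k$, then \eqref{eq:hook} equals $\pm1$. This settles the case $k<64$. For $k\ge64$, let $2^N$ be the greatest power of two not exceeding $k/32$. Define $F$ by \eqref{eq:F} with $Y=1$, $\eps=-1$ and $u=(1-z)^2$. Put $T=\sum_{1<j\le2^N}jX_j$.

\medskip\noindent\emph{Step 1: reduction to the Poisson model.}
Let $\omega$ have parts in $(1,2^N]$ and size at most $k/4$, and let $F_\omega$ be the corresponding value of $F$. Let $0\le b\le|\omega|+2$. Consider the permutations whose cycles of length at most $k$ are three fixed points, the parts of $\omega$, and one cycle of length $k-b$. Since $n\ge3k$, more than $k$ points remain, so this event has probability $\gg1/(k^2z_\omega)$. These events are disjoint, and on each of them \eqref{eq:hook} equals $\pm[z^b]F_\omega$. Hence
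\begin{equation}\label{eq:low1}
\E|\chi^\lambda(\sigma)|^q\gg2^{-N}\,\E^*\bigl[\|F\|_{\ell^q}^q;\ T\le k/4\bigr].
\end{equation}

\medskip\noindent\emph{Step 2: the second moment.}
Put $G=2^{-(1-\tau)M}\|F\|_{\ell^2}^2=2^{-S_N}\Phi\|F\|_{\ell^2}^2$. For $1\le|t|\le\pi$ we have $\eta(v^\circ,v(t))=O(1)$ by \eqref{eq:Ci}. So \eqref{eq:parseval}, \eqref{eq:crude} and Lemma \ref{lem:walk} give
\[
\E^*G\gg\Z_{v^\circ}(\Phi)\gg2^N\Psi_q(2^N).
\]
Adding a part multiplies $G$ by at most $4$. By size biasing, $\E^*[TG]\le4\cdot2^N\E^*G\le(k/8)\E^*G$. Markov's inequality now gives
\begin{equation}\label{eq:low2}
\E^*[G;\ T\le k/4]\gg2^N\Psi_q(2^N).
\end{equation}

\medskip\noindent\emph{Step 3: the fourth moment.}
We claim that
\begin{equation}\label{eq:low3}
\E^*\bigl[2^{-(2-\tau)M}\|F\|_{\ell^4}^4\bigr]\ll2^N\Psi_q(2^N).
\end{equation}
The coefficients of $F$ are real, so $\|F\|_{\ell^4}^4$ is the integral of $\prod_{h=1}^4F(e^{it_h})$ over the torus $t_1+t_2+t_3+t_4=0$. Put $y_h=t_1+t_{h+1}$ for $h=1,2,3$, and represent all angles in $[-\pi,\pi]$. The $y_h$ are independent and uniform, because they define a surjective homomorphism of tori. We have
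\[
\prod_{h=1}^4(1-e^{ijt_h})=2\Bigl(1+\sum_{h=1}^3\cos jy_h-\sum_{h=1}^4\cos jt_h\Bigr).
\]
By \eqref{eq:poisson}, the left side of \eqref{eq:low3} is therefore
\begin{equation}\label{eq:four}
\ll\int\prod_{h=1}^4t_h^2\;\Z_v(2^{-M}\Phi)\,dt,\qquad v_i=\log2+\sum_{h=1}^3|C_i(y_h)|+\sum_{h=1}^4|C_i(t_h)|.
\end{equation}

Let $l_h=\min(N,\lfloor\log_2^+(1/|y_h|)\rfloor)$, which equals a given $l$ with probability $O(2^{-l})$. By symmetry we may restrict to the region where $l_1\ge l_2,l_3$. Since $2^{-M}\Phi=2^{l_1-\xi_1-\cdots-\xi_{l_1}}\Phi_{l_1}$, we have
\[
\Z_v(2^{-M}\Phi)=2^{l_1}\Z_{v'}(\Phi_{l_1}),
\]
where $v_i'=v_i/2$ for $i\le l_1$ and $v_i'=v_i$ for $i>l_1$.

For $i\le l_1$ we have $\frac12(\log2+|C_i(y_1)|)\le\log2$. The terms $|C_i(y_h)|$ with $i>l_h$ have bounded sum, by \eqref{eq:Ci}. Consequently
\[
\eta(v',v^\circ)\le\frac{\log2}2(l_2+l_3)+\sum_{h=1}^4\log^+\frac1{|t_h|}+O(1).
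\]
Apply Lemma \ref{lem:walk}. Since $c_*<2$, the factors $t_h^2$ absorb the contribution of the last sum. So \eqref{eq:four} is
\[
\ll2^N\sum_{l_1,l_2,l_3}2^{-l_1-l_2-l_3}\cdot2^{l_1}B_{l_1}\,2^{c_*(l_2+l_3)/2}\ll2^N\sum_lB_l.
\]
This proves \eqref{eq:low3}.

\medskip\noindent\emph{Step 4: interpolation.}
H\"older's inequality, applied to the coefficients and to the expectation, gives
\[
\E^*[G;\ T\le k/4]^{2-\tau}\le\E^*\bigl[\|F\|_{\ell^q}^q;\ T\le k/4\bigr]\;\E^*\bigl[2^{-(2-\tau)M}\|F\|_{\ell^4}^4\bigr]^{1-\tau}.
\]
Combining this with \eqref{eq:low1}, \eqref{eq:low2} and \eqref{eq:low3}, we obtain $\E|\chi^\lambda(\sigma)|^q\gg\Psi_q(2^N)\gg\Psi_q(k)$.
\end{proof}

\appendix

\section{Random walk estimates}\label{sec:app}

Let $S$ be a nondegenerate centred random walk on the integers with finite variance. We use two classical bounds, valid for $y\ge0$ and $N\ge0$:
\begin{align}
\Pr\Bigl(\max_{i\le N}S_i\le y\Bigr)&\ll(1+y)(N+1)^{-1/2},\label{eq:b1}\\
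\Pr\Bigl(\max_{i\le N}S_i\le y,\ S_N\ge-y\Bigr)&\ll(1+y)^3(N+1)^{-3/2}.\label{eq:b2}
\end{align}
See \cite{Kozlov} and \cite[Section 2]{AS}. The second follows by applying \eqref{eq:b1} to the first third of the walk and to the reversed last third, and the local limit theorem to the middle third.

\begin{proof}[Proof of Lemma \ref{lem:walk}]
Let $\Pr_\beta$ make the $\xi_i$ independent Poisson variables of mean $2^\beta\log2$. Under this law the walk $S$ is centred if $\tau\le\alpha$, and it has positive drift if $\tau>\alpha$. For bounded $g$,
\begin{equation}\label{eq:tilt}
\Z_{v^\circ}(2^{\beta S_N}g)=2^{N-\gamma(\beta)N}\,\E_\beta g.
\end{equation}
We may write $\Phi_l=2^{\beta S_N}g_l$, where
\[
g_l=2^{-(\beta-\tau)M-(1-\beta)(M-S_N)-(M-S_l)}.
\]
Put $\Delta=\max(M,M-S_N,M-S_l)$ if $\tau<\alpha$, and $\Delta=\max(M-S_N,M-S_l)$ otherwise. Then $g_l\le2^{-c\Delta}$ for some $c>0$ depending only on $q$. We claim that
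\begin{equation}\label{eq:Delta}
\Pr_\beta(\Delta\le y)\ll(1+y)^6P_l,\qquad P_l:=(l+1)^{-a}(N-l+1)^{-3/2}.
\end{equation}

On the event $\Delta\le y$, the walk $S_{l+i}-S_l$ stays at or below $y$ and ends at or above $-y$. This has probability $O((1+y)^3(N-l+1)^{-3/2})$. In the centred case this is \eqref{eq:b2}. In the case of positive drift, the probability is exponentially small in $N-l$ once $N-l$ exceeds a large multiple of $1+y$, and the bound is trivial otherwise.

The first $l$ steps are independent of the later ones. If $\tau=\alpha$, we apply \eqref{eq:b1} to the reversed walk $S_{l-i}-S_l$, which stays at or below $y$. If $\tau<\alpha$, then $\max_{i\le l}S_i\le y$ and $S_l\ge-y$, and we apply \eqref{eq:b2}. If $\tau>\alpha$, then $a=0$ and nothing is needed. This proves \eqref{eq:Delta}.

Adding $\mathbf e\in\mathbb N_0^N$ with $|\mathbf e|=h$ raises $S_N$ by $h$ and lowers $\Delta$ by at most $h$. So \eqref{eq:tilt} and \eqref{eq:Delta} give
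\[
\Z_{v^\circ}\bigl(\Phi_l(\cdot+\mathbf e)\bigr)\le2^{N-\gamma(\beta)N+\beta h}\,\E_\beta2^{-c(\Delta-h)_+}\ll2^NB_l\,2^{\beta h}(1+h)^6,
\]
where $B_l=2^{-\gamma(\beta)N}P_l$. Since $\sum_lP_l\ll(N+1)^{-a}$, we have $\sum_lB_l\ll\Psi_q(2^N)$. The upper bound now follows from \eqref{eq:extra}, for any $c_*\in(2^\beta,2)$.

For the lower bound we may take $N\ge1$. We have $\Phi=2^{\beta S_N}$ on the event $\{M=S_N=0\}$ when $\tau<\alpha$, and on the event $\{M=S_N\}$ when $\tau\ge\alpha$. By \eqref{eq:tilt}, it suffices to show that the relevant event has probability $\gg N^{-a}$.

If $S_N=0$, then some cyclic shift of the steps has $M=0$. So for $\tau<\alpha$ the probability is at least $\Pr_\beta(S_N=0)/N\gg N^{-3/2}$.

For $\tau\ge\alpha$, time reversal shows that $\Pr_\beta(M=S_N)$ is the probability that the walk has not hit $-1$ by time $N$. This is $\gg1$ when the drift is positive. When $\tau=\alpha$, the steps are at least $-1$, so by the hitting time theorem the walk first hits $-1$ at time $i$ with probability $\Pr_\beta(S_i=-1)/i\asymp i^{-3/2}$. Summing over $i>N$ gives $\gg N^{-1/2}$.
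\end{proof}

\end{document}
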